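\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lipschitz regularity and reaction mass]{Lipschitz regularity in terms of the reaction mass for fully nonlinear elliptic and parabolic equations}
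\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be uniformly elliptic and let $f$ be any continuous function. We prove that viscosity solutions of $F(D^2u)-u_t=f(u)$ satisfy
$$
\norm{\nabla u}_{L^\infty(Q_{1/2})}\le C\Bigl(\osc_{Q_1}u+\norm{f}_{L^1}^{1/2}\Bigr),
$$
together with the matching $C^{1/2}$ bound in time. The constant depends only on the dimension and the ellipticity constants. The gradient also obeys the classical H\"older estimate up to an additive error $C\norm f_{L^1}^{1/2}$. Nascimento, Sobral, and Teixeira obtained the Lipschitz bound for stationary solutions and a single nonnegative reaction layer, with a constant depending on the shape of the layer. Our Lipschitz estimate extends to operators and reactions that are Dini continuous in $(x,t)$. In dimension $n\ge3$ it fails, for a constant-coefficient operator arbitrarily close to the Laplacian, if the coefficient of the reaction only has modulus $|\log r|^{-\gamma}$ with $\gamma<1$. The proof is an improvement of flatness around exact planar solutions, in which $u$ is compared with its tangential translates on common level sets.
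\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Concentrated reactions and the two-phase problem}

In flame models with high activation energy, the reaction rate is very large on a short interval of temperatures, while its integral stays fixed. A typical equation is
\begin{equation}\label{eq:model}
F(D^2u)-u_t=\alpha\beta_\eps(u),\qquad
\beta_\eps(s):=\frac1\eps\beta\Bigl(\frac s\eps\Bigr),\qquad 0\le\beta\in C_c(-1,1).
\end{equation}
To extract a free-boundary problem as $\eps\downarrow0$, one needs a gradient bound that does not involve the height $\alpha/\eps$ of the source.

Such bounds go back to Berestycki, Caffarelli, and Nirenberg \cite{BCN}. For nonnegative solutions of fully nonlinear equations, see Ricarte and Teixeira \cite{RT} in the elliptic case and Ricarte, Teymurazyan, and Urbano \cite{RTU} in the parabolic case. For sign-changing solutions of linear equations, the estimates in \cite{C95,CLW,CK,CJK} rest on the Alt--Caffarelli--Friedman formula \cite{ACF} and its variants. No such formula is available for a general $F$. De Silva and Savin \cite{DSS} dispensed with it for elliptic problems with a sharp interface and a prescribed transmission law.

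Two recent papers are closest to ours. Nascimento, Sobral, and Teixeira \cite{NST} show that stationary sign-changing solutions of \eqref{eq:model} satisfy
\begin{equation}\label{eq:NST}
\norm{\nabla u}_{L^\infty(B_{1/2})}\le C(n,\lambda,\Lambda,\beta)\bigl(\norm u_{L^\infty(B_1)}+\sqrt\alpha\bigr).
\end{equation}
Their argument uses that the reaction is nonnegative, occupies one layer, and becomes bounded at the scale of that layer. Pellegrino and Teixeira \cite{PT} localize Modica's inequality \cite{Modica}. For $\Delta u=f(u)$ in $B_1$ with $f\ge0$, they obtain $|\nabla u|^2\le2\int f+Cn(\osc u)^2$ in $B_{1/2}$, and they extend this to trace operators in Hilbert space. In that linear setting only the mass of the reaction matters.

We show that the mass alone controls the gradient for every uniformly elliptic operator, for reactions of any sign and shape, and for the parabolic equation as well.

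\subsection{Main results and their scope}

Write $X=(x,t)$, $Q_r=B_r\times(-r^2,0]$, and $d((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$. The symbols $\nabla$ and $D^2$ refer to the space variables.

\begin{theorem}[Estimates in terms of the mass]\label{thm:main}
Let $F$ be $(\lambda,\Lambda)$-elliptic with $F(0)=0$, let $f\in C(\R)$, and let $u\in C(Q_1)$ be a bounded viscosity solution of
$$
F(D^2u)-u_t=f(u)\qquad\text{in }Q_1.
$$
Set $\mm:=\int_{\inf u}^{\sup u}|f(s)|\,ds$. Then, for $X,Y\in Q_{1/2}$,
\begin{align}
|u(X)-u(Y)|&\le C\Bigl(\osc_{Q_1}u+\sqrt\mm\Bigr)d(X,Y),\label{eq:lip}\\
|\nabla u(X)-\nabla u(Y)|&\le C\Bigl(d(X,Y)^{\bar\alpha}\osc_{Q_1}u+\sqrt\mm\Bigr).\label{eq:gradosc}
\end{align}
The constants $C$ and $\bar\alpha\in(0,1)$ depend only on $n$, $\lambda$, and $\Lambda$.
\end{theorem}

For stationary $u$ and $f=\alpha\beta_\eps$, this gives \eqref{eq:NST}, with $\beta$ entering only through $\int\beta$. The theorem also allows any number of layers of unrelated widths. To our knowledge, the two-phase parabolic estimate for a general $F$ is new even for \eqref{eq:model}.

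The order $\sqrt\mm$ is optimal in both estimates. For \eqref{eq:lip}, this follows from the radial examples in \cite[Section~7]{NST}. For \eqref{eq:gradosc}, note that the squared slope of a planar solution changes by at least $2\mm/\Lambda$ across an arbitrarily thin nonnegative layer.

The Lipschitz estimate does not require translation invariance.

\begin{theorem}[Dini coefficients]\label{thm:dini}
Let $\omega\ge0$ be nondecreasing with $\int_0^1\omega(r)\,dr/r<\infty$, and let $h\in C(\R)\cap L^1(\R)$. Let $F(M,X)$, $f(s,X)$, and $g(X)$ be continuous, with $F(\cdot,X)$ $(\lambda,\Lambda)$-elliptic, $F(0,X)=0$, $|f(s,X)|\le h(s)$, and
$$
|F(M,X)-F(M,Y)|\le\omega(d(X,Y))|M|,\qquad
|f(s,X)-f(s,Y)|\le\omega(d(X,Y))h(s).
$$
If $u\in C(Q_1)$ solves $F(D^2u,X)-u_t=f(u,X)+g(X)$ in $Q_1$, then
$$
|u(X)-u(Y)|\le C\Bigl(\osc_{Q_1}u+\norm h_{L^1}^{1/2}+\norm g_{L^\infty}\Bigr)d(X,Y)
\qquad\text{for }X,Y\in Q_{1/2},
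$$
where $C$ depends only on $n$, $\lambda$, $\Lambda$, and $\omega$.
\end{theorem}

For the Laplacian, the proof by monotonicity uses only the size and the support of the source. One may therefore hope that $0\le F(D^2u)\le\beta_\eps(u)$ already implies a uniform Lipschitz bound. This is false.

\begin{theorem}[Failure for rough reaction coefficients]\label{thm:counter}
Let $n\ge3$, $0<\lambda<\Lambda$, and $0\le\beta\in C_c(-1,1)$ with $\beta\not\equiv0$. Let $\omega$ be nondecreasing with $\omega(r)\log(1/r)\to\infty$ as $r\downarrow0$. There exist a $(\lambda,\Lambda)$-elliptic $F$ with $F(0)=0$, numbers $\eps_j\to0$, functions $q_j:B_1\to[0,1]$ with $|q_j(x)-q_j(y)|\le\omega(|x-y|)$, and solutions of
$$
F(D^2u_j)=q_j(x)\,\beta_{\eps_j}(u_j)\qquad\text{in }B_1,
$$
such that $\sup_j\norm{u_j}_{L^\infty(B_1)}<\infty$ and $\norm{\nabla u_j}_{L^\infty(B_{1/2})}\to\infty$.
\end{theorem}

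Thus, for reaction coefficients with modulus $|\log r|^{-\gamma}$, the estimate holds if $\gamma>1$ and fails if $\gamma<1$. We do not settle borderline moduli such as $\gamma=1$, or rough coefficients in the plane. Nor do we determine the best constant in front of $\sqrt\mm$, which \cite{PT} finds for the Laplacian with $f\ge0$.

\subsection{Architecture of the proof}

The outer scheme is the alternative of De Silva and Savin \cite{DSS}, also used in \cite{NST}. If the mass is small, $u$ is close to a linear function at a smaller scale. If the slope of that function is small, we rescale and repeat. Otherwise we have reached a flat regime with nondegenerate slope.

Approximation by linear functions now loses a fixed amount at every scale, and these losses are not summable. A general $f$ also offers no scale at which the source is controlled and one may stop. We therefore measure flatness relative to exact planar solutions. We show that it decays geometrically even when it is much smaller than the mass.

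The argument is by compactness, in the manner of \cite{Savin,DeSilva}, but we do not identify a limiting equation. After a hodograph transform, the linearized operators depend on the normal variable in an uncontrolled way. We show that the limit and all its tangential differences nevertheless lie in a Pucci class, using a doubling argument of Ishii--Lions type \cite{IL}. This is enough for $C^{1,\alpha}$ regularity. Estimating the tangential derivatives first is an idea familiar from linear laminates; see \cite{Dong}.

The parabolic case has one more difficulty. Convex correctors like those of \cite{NST} absorb the reaction only where the gradient does not vanish, so they cannot stop a spatially flat solution from rising quickly. We build a barrier with a critical point, whose speed is governed by the maximal function of the reaction. The theorems of \cite{DSS,NST,PT} are not used in the proofs.

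\subsection{Organization of the paper}

Section~\ref{sec:pre} lists the classical results we use. Section~\ref{sec:norm} contains the normalization and the planar profiles. Sections~\ref{sec:vanishing} and~\ref{sec:layered} prove the two compactness statements. Theorems~\ref{thm:main} and~\ref{thm:dini} are completed in Section~\ref{sec:completion}, and Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

Constants depending only on $n,\lambda,\Lambda$ are called universal. We write $x=(x',x_n)$, $rX=(rx,r^2t)$, $Q_r(X_0)=X_0+Q_r$, and $\norm\cdot_\Omega$ for the supremum norm on $\Omega$. H\"older seminorms $[\,\cdot\,]_{\alpha;\Omega}$ refer to the metric $d$, and $|M|$ is the operator norm. A function $F$ on symmetric matrices is $(\lambda,\Lambda)$-elliptic if
$$
\lambda\tr N\le F(M+N)-F(M)\le\Lambda\tr N\qquad\text{whenever }N\ge0.
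$$
From now on all operators satisfy $F(0)=0$. They are $n\Lambda$-Lipschitz, and so form a compact family under locally uniform convergence.

Let $\PP^\pm$ be the Pucci operators with the wider constants $\lambda/2$ and $2\Lambda$. For $0\le\mu\le\lambda/2$, the operators $F(M)\pm\mu|M|$ are $(\lambda/2,2\Lambda)$-elliptic and lie between $\PP^-$ and $\PP^+$. We denote by $S$ the class of continuous $w$ with $\PP^-(D^2w)\le w_t\le\PP^+(D^2w)$.

Differential inequalities are understood in the viscosity sense in the interior of the domain. Test functions may be taken smooth, or only $C^2$ in $x$ and $C^1$ in $t$. As usual, contact at $(x_0,t_0)$ for times $t\le t_0$ suffices. We use the following results, with a universal $\alpha_0\in(0,1)$. See \cite{Wang,IS} for the first two and \cite[Theorem~3.2]{CIL} for the third.

\begin{enumerate}
\item[(R1)] If $\PP^-(D^2w)-A\le w_t\le\PP^+(D^2w)+A$ in $Q_1$, then $[w]_{\alpha_0;Q_{1/2}}\le C(\norm w_{Q_1}+A)$.
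\item[(R2)] If $F(D^2w)-w_t=g$ in $Q_1$ with $g$ bounded and continuous, then $\nabla w$ exists and is continuous. If $g=0$ and $|w|\le1$, then $|\nabla w(0)|\le C$ and $\norm{w-w(0)-\nabla w(0)\cdot x}_{Q_r}\le Cr^{1+\alpha_0}$ for $r\le1/2$.
\item[(R3)] Let $a$ be upper semicontinuous, $b$ lower semicontinuous, and $\Pi\in C^2$. Suppose that $a(X)-b(Y)-\Pi(X-Y)$ has a local maximum at $(\bar X,\bar Y)$. Let $p$ and $A$ be the full gradient and Hessian of $\Pi$ at $\bar X-\bar Y$. For each $\kappa>0$ there are a limiting superjet $(p,P)$ of $a$ at $\bar X$ and a limiting subjet $(p,R)$ of $b$ at $\bar Y$ with
$$
P\xi\cdot\xi-R\eta\cdot\eta\le(A+\kappa A^2)(\xi-\eta)\cdot(\xi-\eta)\qquad\text{for all }\xi,\eta.
$$
\end{enumerate}

\section{Normalization and planar profiles}\label{sec:norm}

\subsection{Normalization}

By \emph{data} we mean a triple $(F,f,h)$, where $F$ is a $(\lambda,\Lambda)$-elliptic operator with constant coefficients, $f,h\in C_c(\R)$, and $|f|\le h$. Freezing coefficients leads to the following classes.

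\begin{definition}
A continuous function $u$ belongs to $\EE(\delta,\mu)$ if, for some data with $\norm h_{L^1}\le\delta$,
\begin{equation}\label{eq:class}
|F(D^2u)-u_t-f(u)|\le\mu\bigl(|D^2u|+h(u)+1\bigr).
\end{equation}
This means that upper tests satisfy $\phi_t\le F(D^2\phi)-f(u)+\mu(|D^2\phi|+h(u)+1)$, and that lower tests satisfy the reverse inequality with $-\mu$ in place of $\mu$.

A bounded $u\in C(Q_1)$ with $u(0)=0$ is \emph{$\eta$-admissible} if there are data and a nondecreasing function $\mu(r)\ge0$ such that
$$
\norm h_{L^1}+\mu(1)+\int_0^1\frac{\mu(r)}r\,dr\le\eta
$$
and, for every $r\in(0,1]$,
$$
|F(D^2u)-u_t-f(u)|\le\mu(r)\bigl(|D^2u|+h(u)+1/r\bigr)\qquad\text{in }Q_r.
$$
\end{definition}

The class $\EE(\delta,\mu)$ is invariant under rotations and under $u\mapsto-u$. The rescaling
\begin{equation}\label{eq:scaling}
\tilde u(X)=\frac{u(X_0+\rho X)-c}{L\rho},\qquad0<\rho\le1,\quad L>0,
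\end{equation}
replaces the data by $\frac\rho LF(\frac L\rho M)$, $\frac\rho Lf(c+L\rho s)$, and $\frac\rho Lh(c+L\rho s)$. It divides $\norm h_{L^1}$ by $L^2$ and maps $\EE(\delta,\mu)$ into $\EE(\delta/L^2,\mu\max\{1,1/L\})$. If $u$ is $\eta$-admissible, then $u(\rho X)/(L\rho)$ is $\eta\max\{1,L^{-2}\}$-admissible, and $u(\rho X)/\rho\in\EE(\eta,\mu(\rho))$ in $Q_1$.

\begin{theorem}[Normalized estimate]\label{thm:normalized}
There are universal $\eta_*>0$ and $C$ such that every $\eta_*$-admissible $u$ with $|u|\le1$ satisfies $|u(X)|\le Cd(X,0)$ in $Q_1$.
\end{theorem}

\begin{proposition}[Reduction]\label{prop:reduction}
Theorem~\ref{thm:normalized} implies Theorem~\ref{thm:dini} and \eqref{eq:lip}.
\end{proposition}

\begin{proof}
Multiplying $f$ and $h$ by a cutoff equal to one on the range of $u$, we may assume that they have compact support in $s$. Let $A=\osc u+\norm h_{L^1}^{1/2}+\norm g_{L^\infty}$, which we may take finite and positive. Fix $X_0\in Q_{1/2}$ and $r_0\le1/2$, and freeze $F$ and $f$ at $X_0$. The function $(u(X_0+r_0X)-u(X_0))/A$ is bounded by one. It is admissible, with mass at most $r_0^2$ and $\mu(r)=\omega(r_0r)+r_0^2r$. Hence it is $\eta_*$-admissible when $r_0$ is small in terms of $\omega$.

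Theorem~\ref{thm:normalized} gives the required bound for the pair $X_0,Y$ whenever $Y\in Q_{r_0}(X_0)$. Pairs at distance at least $r_0$ are controlled by $\osc u$. This proves Theorem~\ref{thm:dini}. For \eqref{eq:lip}, take $\omega=0$, $g=0$, $h=|f|$, and let the cutoffs decrease to the indicator function of $[\inf u,\sup u]$.
\end{proof}

\subsection{Planar profiles}

Fix data with $\norm h_{L^1}\le\delta$, where $\delta$ is universally small. For a unit vector $\nu$, define the continuous function $k_\nu$ by $F(k_\nu(s)\,\nu\otimes\nu)=f(s)$. Ellipticity gives $|k_\nu|\le h/\lambda$ and
\begin{equation}\label{eq:knu}
\lambda|k_\nu-k_{\tilde\nu}|\le|F(k_{\tilde\nu}\,\nu\otimes\nu)-F(k_{\tilde\nu}\,\tilde\nu\otimes\tilde\nu)|\le Ch|\nu-\tilde\nu|.
\end{equation}
A \emph{profile} in the direction $\nu$ is a function $\varphi\in C^2(\R)$ with $\varphi''=k_\nu(\varphi)$ and $1/4\le\varphi'\le4$. Multiplying the equation by $\varphi'$ and integrating, we find
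\begin{equation}\label{eq:profile}
\osc_\R\varphi'\le C\delta,\qquad\int_\R h(\varphi(s))\,ds\le4\delta.
\end{equation}

For $1/3\le|p|\le3$ and $\nu=p/|p|$, put
$$
\Psi_p(s):=\int_0^s\Bigl(1+\frac2{|p|^2}\int_0^\sigma k_\nu\Bigr)^{-1/2}d\sigma.
$$
The inverse of $\Psi_p/|p|$ is a profile in the direction $\nu$. By \eqref{eq:knu},
\begin{equation}\label{eq:Psi}
|\Psi_p(s)-s|\le C\delta|s|,\qquad|\Psi_p(s)-\Psi_{\tilde p}(s)|\le C\delta|p-\tilde p||s|.
\end{equation}
For the rescaled function $u(\rho X)/\rho$, the corresponding map is $\Psi_p(\rho s)/\rho$. We shall measure flatness by $\Psi_p(u)-p\cdot x$. No layer thickness appears before Section~\ref{sec:counter}, and until then $\eps$ denotes flatness.

\section{Compactness at vanishing mass}\label{sec:vanishing}

\subsection{A barrier with a critical point}

The first lemma shows that a reaction of small mass barely accelerates a rising paraboloid.

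\begin{lemma}[Maximal-function barrier]\label{lem:barrier}
Let $C_1=40n\Lambda+2$ and $0\le h\in C_c(\R)$. There is a function $V_c(x,t)$, continuous in $(x,t,c)\in\R^{n+2}$, with
$$
\bigl|V_c-(|x|^2+C_1t+c)\bigr|\le C\norm h_{L^1},
$$
such that no $V_c$ touches from above a solution of $u_t\le\PP^+(D^2u)+h(u)+1$.
\end{lemma}

\begin{proof}
Put $\delta=\norm h_{L^1}$, $K=4/\lambda$, and
$$
N(m):=2+K\sup_{s>m}\frac1{s-m}\int_m^sh.
$$
The function $N$ is bounded, and it is continuous because $h$ is uniformly continuous. The Hardy--Littlewood inequality gives $|\{N>5/2\}|\le C\delta$. Let $m(t)$ solve
$$
m'=C_1+A\,(N(m)-5/2)^+,\qquad m(0)=c,
$$
where $A$ is a large constant depending on $h$. By separation of variables, $m$ is continuous in $(t,c)$ and
$$
|m(t)-c-C_1t|\le|\{N>5/2\}|\le C\delta,
$$
whatever the value of $A$.

For $s\ge m$ set $\Theta(s,m)=\int_m^s(s-\sigma)(2+Kh(\sigma))\,d\sigma$. Define $V=V_c\ge m(t)$ by
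$$
\Theta(V,m(t))=|x|^4,
$$
and write $\ell=V-m$. Since $\ell^2\le\Theta\le\ell^2+K\delta\ell$, we have $|x|^2-K\delta\le\ell\le|x|^2$. This proves the stated bound.

Suppose $x\ne0$. Then $V$ is $C^2$ in $x$ and $C^1$ in $t$ nearby, with
$$
\Theta_s\nabla V=4|x|^2x,\qquad\Theta_sV_t=(2+Kh(m))\ell\,m',
$$
$$
\Theta_sD^2V+(2+Kh(V))\nabla V\otimes\nabla V\le12|x|^2I.
$$
With $N=N(m)$, we have $\Theta_s\le N\ell$ and $\Theta\le N\ell^2/2$. Hence $\ell\le|x|^2\le N\ell$ and $|\nabla V|^2\ge16\ell/N^2$. It follows that
$$
\Theta_s\bigl(V_t-\PP^+(D^2V)-h(V)-1\bigr)
\ge\ell\Bigl[2m'-(24n\Lambda+1)N+h(V)\Bigl(\frac{32}{N^2}-N\Bigr)\Bigr].
$$
If $N\le3$, the bracket is positive by the choice of $C_1$. If $N>3$, then $m'\ge A/2$, and the bracket is positive for large $A$ because $h$ and $N$ are bounded. So there is no contact with $x\ne0$.

At a contact with $x=0$, the function $m(t)+|x|^2\ge V$ is an upper test. This gives $m'\le4n\Lambda+h(m)+1$. If $N\le3$, then $h(m)\le\lambda/4$, which contradicts $m'\ge C_1$. If $N>3$, it contradicts the choice of $A$.
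\end{proof}

\subsection{The homogeneous limit}

\begin{lemma}[Vanishing-mass limit]\label{lem:vanishing}
Let $u_j\in\EE(\delta_j,\mu_j)$ in an open set, with operators $F_j\to F$ and $\delta_j,\mu_j\to0$. If $u_j\to u$ locally uniformly, then $u_t=F(D^2u)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $u$ is a subsolution. For large $j$,
\begin{equation}\label{eq:subsol}
\partial_tu_j\le F_j(D^2u_j)+\mu_j|D^2u_j|+2h_j(u_j)+\mu_j.
\end{equation}

\emph{Step 1: tests with nonzero gradient.} Let $u-\phi$ have a strict local maximum at $X_0$, with $|\nabla\phi(X_0)|>a>0$. Put $K=8/(\lambda a^2)$ and $\Phi_j(s)=s+K\int_0^s\int_0^\sigma h_j$. Since $\Phi_j'\to1$ uniformly, $\Phi_j(u_j)-\phi$ has a local maximum $c_j$ at points $X_j\to X_0$. So $\phi_j=\Phi_j^{-1}(\phi+c_j)$ touches $u_j$ from above at $X_j$. With $\gamma_j=1/\Phi_j'(u_j(X_j))\to1$, we have there
$$
\partial_t\phi_j=\gamma_j\phi_t,\qquad D^2\phi_j=\gamma_jD^2\phi-K\gamma_j^3h_j(u_j)\nabla\phi\otimes\nabla\phi.
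$$
In \eqref{eq:subsol}, the rank-one term contributes at most $-\frac\lambda2K\gamma_j^3a^2h_j(u_j)\le-2h_j(u_j)$, which cancels the reaction. Letting $j\to\infty$ gives $\phi_t\le F(D^2\phi)$ at $X_0$.

\emph{Step 2: tests depending only on time.} Translate the point under consideration to the origin, with $u(0)=0$. We claim that if $u\le bt+Nt^2$ near the origin, then $b\le0$.

Suppose $b>0$ and put $a=b/(4C_1)$. On a small cylinder $D=\overline B_r\times[-r,0]$ we have $u\le bt/2$. Hence $u/a-|x|^2-C_1t$ has a strict maximum over $D$ at the origin. For large $j$, the function $u_j/a$ satisfies the inequality of Lemma~\ref{lem:barrier} with the reaction $2h_j(as)/a$, whose mass tends to zero. Let $V^j_c$ be the corresponding barriers, and choose $c_j$ with $\max_D(u_j/a-V^j_{c_j})=0$. The maximum points tend to the origin, so they eventually lie off the parabolic boundary of $D$. This contradicts Lemma~\ref{lem:barrier}.

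\emph{Step 3: the remaining tests.} We use a translation argument as in \cite{BG}. Suppose that the subsolution inequality fails at the origin for a test with zero gradient. Enlarging the test, we may take it to be
$$
\phi=\tfrac12Ax\cdot x+bt+Nt^2,\qquad A\text{ invertible},\quad b>F(A).
$$
We may also assume that the contact is strict, and that $\phi_t>F(A)$, on $\overline B_r\times[-r,r]$.

For small $y$, the maximum of $u(x,t)-\phi(x-y,t)$ over this set is interior. By Step~1, it can occur only at $x=y$. Thus $v(x)=\max_{|t|\le r}(u(x,t)-bt-Nt^2)$ satisfies
$$
v(x)-v(y)\le\tfrac12A(x-y)\cdot(x-y)\qquad\text{for all small }x,y.
$$
So $v$ is constant near $0$, and $A\ge0$. Then $u\le bt+Nt^2$ near the origin with $b>F(A)\ge0$, contrary to Step~2.
\end{proof}

\section{Layered limits and H\"older compactness}\label{sec:layered}

\subsection{Comparison on common level sets}

Call a function $w$ \emph{layered} if $w\in S$ and $w(\cdot+Z)-w\in S$, wherever it is defined, for every $Z=(z',0,\tau)$. The next lemma is the main step of the proof. It assumes no relation between $\delta_j$ and $\eps_j$.

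\begin{lemma}[Layered limit]\label{lem:layered}
Let $u_j\in\EE(\delta_j,\mu_j)$ in an open set $\Omega$. Let $\varphi_j$ be profiles in the direction $e_n$ for the corresponding data, and write
$$
u_j=\varphi_j(x_n+\eps_jw_j),\qquad\eps_j>0.
$$
If $\eps_j$, $\delta_j$, and $\mu_j/\eps_j$ tend to zero and $w_j\to w$ locally uniformly, then $w$ is layered.
\end{lemma}

\begin{proof}
We work in a relatively compact subset of $\Omega$, take $j$ large, and often omit the index $j$. Put $K=(\eps+\delta)^{-1/2}$. Then $K\to\infty$, while $\eps K\to0$ and $\delta K\to0$.

\emph{Step 1: the hodograph transform.} Let $v=x_n+\eps w_j$. Let $L$ be a strict bound for all $|w_j|$ on a slightly larger subset. For $Y=(y',y_n,t)$, the set
$$
I(Y):=\{a\in[-L,L]:w_j(y',y_n-\eps a,t)=a\}
$$
is compact, and it is nonempty by the intermediate value theorem. It consists of the values of $w_j$ at the points over $(y',t)$ where $v=y_n$. Set $W^+=\max I$ and $W^-=\min I$. Then $W^+$ is upper semicontinuous, $W^-$ is lower semicontinuous, and both converge uniformly to $w$.

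Let $\phi\in C^2$ touch $W^+$ from above at $Y_0=(y',y_n,t)$, with $|\nabla\phi(Y_0)|\le K$. Near $X_0=(y',y_n-\eps\phi(Y_0),t)$, define $V$ implicitly by
$$
V=x_n+\eps\phi(x',V,t),\qquad V(X_0)=y_n=v(X_0).
$$
For $X$ near $X_0$ we have $w_j(X)\in I(x',v(X),t)$, and so $v-\eps\phi(x',v,t)\le x_n$. Since $s\mapsto s-\eps\phi(x',s,t)$ is increasing, $v\le V$. Hence $U=\varphi(V)$ touches $u_j$ from above at $X_0$.

Put $\gamma=(1-\eps\partial_n\phi)^{-1}$, and let $J$ be the Jacobian matrix of $x\mapsto(x',V)$. At $X_0$,
$$
\nabla V=\gamma(\eps\nabla'\phi,1),\qquad V_t=\eps\gamma\phi_t,\qquad D^2V=\eps\gamma J^{\top}D^2\phi\,J,
$$
and $|\gamma-1|+|\nabla V-e_n|+|J-I|\le C\eps K$. Write $\hat h=h\circ\varphi$, so that $|\varphi''|\le\hat h/\lambda$. With $\varphi'$, $\varphi''$, and $\hat h$ evaluated at $y_n$, we obtain $U_t=\eps\gamma\varphi'\phi_t$ and
$$
D^2U=\eps\varphi'D^2\phi+\varphi''e_n\otimes e_n+O\bigl(\eps^2K|D^2\phi|+\eps K\hat h\bigr).
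$$
Define
$$
\GG(M,s):=\frac{F\bigl(\eps\varphi'(s)M+\varphi''(s)e_n\otimes e_n\bigr)-F\bigl(\varphi''(s)e_n\otimes e_n\bigr)}{\eps\varphi'(s)}.
$$
This operator is continuous, $(\lambda,\Lambda)$-elliptic in $M$, and zero at $M=0$. At the contact point, $f(u_j)=F(\varphi''e_n\otimes e_n)$ exactly. Inserting $U$ in \eqref{eq:class} and dividing by $\eps\gamma\varphi'$, we get
$$
\phi_t\le\GG(D^2\phi,y_n)+\sigma(1+|D^2\phi|)+C_2K\hat h(y_n),\qquad\sigma:=C(\eps K+\mu/\eps)\to0,
$$
with $C_2$ universal. Lower tests of $W^-$ satisfy the symmetric inequality.

Let $H''=2C_2K\hat h/\lambda$ with $H(0)=H'(0)=0$. By \eqref{eq:profile}, $|H'|\le CK\delta\to0$. Replace $W^\pm$ by $W^\pm\pm H(y_n)$. These functions still converge uniformly to $w$. Since $(\lambda-\sigma)H''\ge C_2K\hat h$, they satisfy
\begin{equation}\label{eq:hodo}
\begin{aligned}
W^+_t&\le\GG(D^2W^+,y_n)+\sigma(1+|D^2W^+|),\\
W^-_t&\ge\GG(D^2W^-,y_n)-\sigma(1+|D^2W^-|),
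\end{aligned}
\end{equation}
for all tests with $|\nabla\phi|<K/2$. Since $\PP^-\le\GG\le\PP^+$, stability gives $w\in S$. We also record that
\begin{equation}\label{eq:Gcont}
|\GG(M,s)-\GG(M,s')|\le C|\varphi'(s)-\varphi'(s')||M|+C\eps^{-1}|\varphi''(s)-\varphi''(s')|.
\end{equation}

\emph{Step 2: doubling the variables.} Fix $Z=(z',0,\tau)$. Let $\phi$ be smooth, and let $w(\cdot+Z)-w-\phi$ have a strict maximum at the center $X_0$ of a closed ball $D\subset\R^{n+1}$ of radius at most $1/4$. In the rest of the proof, constants may depend on $\phi$. Note that $W^+(\cdot+Z)$ satisfies the same inequality as $W^+$.

For $X=(x,t)$ and $Y=(y,s)$ in $D$, consider
$$
W^+(X+Z)-W^-(Y)-\phi(X)-\frac{|x'-y'|^2+|t-s|^2}{2\kappa}-\frac N\kappa\zeta(x_n-y_n),
$$
where $\zeta(r)=\sqrt{r^2+\rho^2}-r^2$. We choose the parameters in this order: $N$ large depending on $\phi$, then $\kappa$ small, then $j$ large, and finally $\rho$ small. Let $(\bar X,\bar Y)$ be a maximum point.

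We have $\zeta(0)=\rho$, and $\zeta(r)\ge|r|/2$ for $|r|\le1/2$. Comparison with $(X_0,X_0)$ therefore shows that $\bar X,\bar Y\to X_0$ in this order of limits. In particular both points are interior. Since $|\zeta'|\le2$ on $[-1/2,1/2]$, all first derivatives of the penalization are bounded by $CN/\kappa$. Hence \eqref{eq:hodo} applies for large $j$, uniformly in $\rho$.

We claim that $|\bar x_n-\bar y_n|<\rho^{2/3}$. Otherwise $\zeta''(\bar x_n-\bar y_n)\le-1$. Freezing $Y=\bar Y$, we obtain an upper test for $W^+(\cdot+Z)$ whose Hessian is at most $D^2\phi+\kappa^{-1}\diag(1,\dots,1,-N)$. Its time derivative is at least $-C/\kappa$. Then \eqref{eq:hodo} gives $-C/\kappa\le(C-\lambda N/2)/\kappa$, which is false for large $N$.

By the claim and \eqref{eq:Gcont}, for small $\rho$ we have
\begin{equation}\label{eq:samelevel}
|\GG(M,\bar x_n)-\GG(M,\bar y_n)|\le\sigma(1+|M|)\qquad\text{for all }M.
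\end{equation}

\emph{Step 3: control of the matrices.} Apply (R3) in $\R^{n+1}$ to $W^+(\cdot+Z)-\phi$ and $W^-$. Let $P$ and $R$ be the spatial blocks of the two matrices, and put $a=(\bar t-\bar s)/\kappa$. Then
\begin{equation}\label{eq:jets}
\begin{aligned}
a+\phi_t&\le\GG(P+D^2\phi,\bar x_n)+\sigma(1+|P+D^2\phi|),\\
a&\ge\GG(R,\bar y_n)-\sigma(1+|R|).
\end{aligned}
\end{equation}
The Hessian of the penalization is diagonal, so
\begin{equation}\label{eq:matrix}
P\xi\cdot\xi-R\eta\cdot\eta\le\frac2\kappa|\xi-\eta|^2\qquad\text{whenever }\xi_n=\eta_n.
\end{equation}
In particular $T:=R-P\ge0$. Put $\Gamma=1/\kappa+|T|$. We show that $|P|+|R|\le C\Gamma$.

Let $e$ and $\xi$ be unit vectors with $e\perp e_n$. The pair $(0,e)$ in \eqref{eq:matrix} gives $-Pe\cdot e\le2/\kappa+|T|$. The pairs $(\xi\pm e,\xi)$ then give
$$
2|Pe\cdot\xi|\le\frac2\kappa+T\xi\cdot\xi-Pe\cdot e\le4\Gamma.
$$
So all entries of $P$ and $R$ other than $P_{nn}$ and $R_{nn}$ are $O(\Gamma)$. Since $|a|\le1/\kappa$, the first line of \eqref{eq:jets} yields $P_{nn}\ge-C\Gamma$, and the second yields $R_{nn}\le C\Gamma$. As $P_{nn}\le R_{nn}$, the bound follows.

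Now subtract the two lines of \eqref{eq:jets} and use \eqref{eq:samelevel}. At $\bar X$,
$$
\phi_t\le\GG(P+D^2\phi,\bar x_n)-\GG(P+T,\bar x_n)+C\sigma\Gamma
\le\PP^+(D^2\phi)-\lambda|T|+C\sigma\Bigl(\frac1\kappa+|T|\Bigr).
$$
For large $j$, the right-hand side is at most $\PP^+(D^2\phi)+C\sigma/\kappa$. Letting $\rho\to0$, $j\to\infty$, and $\kappa\to0$ gives $\phi_t\le\PP^+(D^2\phi)$ at $X_0$.

Thus $w(\cdot+Z)-w$ is a subsolution. The same statement for $-Z$ shows that it is a supersolution.
\end{proof}

\subsection{Regularity of layered functions}

\begin{lemma}[Affine approximation]\label{lem:affine}
Let $w\in C(Q_{1/2})$ be layered, with $|w|\le2$ and $w(0)=0$. For every universally small $r$ there is $\xi\in\R^n$ with $\norm{w-\xi\cdot x}_{Q_r}\le Cr^{1+\alpha_0}$.
\end{lemma}

\begin{proof}
We begin with the difference-quotient iteration of \cite[Section~5.3]{CC}. Let $\Delta_s w$ be the increment of $w$ under translation by $(\pm se_i,0)$ with $i<n$, or by $(0,-s)$. Suppose that $|\Delta_sw|\le Cs^b$ in a cylinder. Since $\Delta_sw\in S$, (R1) gives $|\Delta_{2s}w-2\Delta_sw|\le Cs^{b+\alpha_0/2}$ in a smaller cylinder. Dyadic summation improves $b$ to $\min\{1,b'\}$ for any $b'\le b+\alpha_0/2$ with $b'\ne1$. Starting from $b=0$, we reach $b=1$ in finitely many steps.

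One more application of (R1) shows that, in a cylinder of universal size, $w$ is Lipschitz in $t$ and $\nabla'w\in C^{\alpha_0}$, with universal bounds.

Let $C_3=(4n\Lambda+1)/\lambda$, $L^2=2C_3$, and
$$
D=\{|x'|\le Lr,\ |x_n|\le r,\ -L^2r^2\le t\le0\}.
$$
With $\xi'=\nabla'w(0)$ and $g(s)=w(0,s,0)$, we have
$$
|w-\xi'\cdot x'-g(x_n)|\le e:=Cr^{1+\alpha_0}\qquad\text{in }D.
$$
Let $\ell$ be the affine function equal to $g$ at $\pm r$, and put $A=\max_{[-r,r]}|g-\ell|$. The function $z=w-\xi'\cdot x'-\ell(x_n)$ belongs to $S$. It satisfies $|z|\le A+e$ in $D$ and $|z|\le e$ on $\{x_n=\pm r\}$. The polynomial
$$
b=e+\frac A{L^2r^2}\bigl(|x'|^2-t+C_3(r^2-x_n^2)\bigr)
$$
satisfies $b_t\ge\PP^+(D^2b)$, and $b\ge|z|$ on the parabolic boundary of $D$. Hence $|z|\le b$ in $D$. On the segment $x'=0$, $t=0$, this gives $A\le e+A/2$. So $|z|\le3e$ in $D\supset Q_r$. Since $|\ell(0)|\le A$, the lemma follows.
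\end{proof}

\subsection{Uniform H\"older compactness}

Lemmas~\ref{lem:vanishing} and~\ref{lem:layered} assume uniform convergence. We now obtain it from the same two lemmas, by a blow-up. Put $\alpha_1=\alpha_0/2$.

\begin{lemma}[H\"older estimate for the deviation]\label{lem:holder}
Let $u\in\EE(\delta,\mu)$ be bounded in $Q_1$, with $\delta$ and $\mu$ universally small. If $\varphi$ is a profile in the direction $\nu$ and $u=\varphi(x\cdot\nu+w)$, then
$$
[w]_{\alpha_1;Q_{1/2}}\le C\bigl(\norm w_{Q_1}+\mu\bigr).
$$
\end{lemma}

\begin{proof}
We may assume $\nu=e_n$. Put $\rho(X)=3/4-d(X,0)$ and
$$
N:=\sup\Bigl\{\rho(X)^{\alpha_1}\frac{|w(X)-w(Y)|}{d(X,Y)^{\alpha_1}}:X\in Q_{3/4},\ Y\in Q_{\rho(X)/2}(X),\ Y\ne X\Bigr\}.
$$
This number is finite by (R1), because $h$ is bounded. It suffices to show that $N\le C(\norm w_{Q_1}+\mu)$.

Suppose not. Then there is a sequence with $\delta_j,\mu_j\to0$ and $N_j>j(\norm{w_j}_{Q_1}+\mu_j)$. Choose $X_j,Y_j$ realizing at least half of the supremum, and put
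$$
r_j=d(X_j,Y_j),\qquad\rho_j=\rho(X_j),\qquad a_j=|w_j(X_j)-w_j(Y_j)|.
$$
Then $\frac12N_j(r_j/\rho_j)^{\alpha_1}\le a_j\le2\norm{w_j}_{Q_1}$. Consequently $\rho_j/r_j\to\infty$ and $\eps_j:=a_j/r_j\ge N_j/2$. In particular $\mu_j/\eps_j\to0$.

The functions $\tilde w_j(X)=(w_j(X_j+r_jX)-w_j(X_j))/a_j$ have $\alpha_1$-seminorm at most $4$ in $Q_{\rho_j/(8r_j)}$. They vanish at the origin and have modulus one at a point at distance one from it. Along a subsequence, they converge locally uniformly on $\R^n\times(-\infty,0]$ to a nonconstant $\tilde w$ with $|\tilde w(X)|\le4d(X,0)^{\alpha_1}$.

The functions $\tilde u_j(X)=(u_j(X_j+r_jX)-u_j(X_j))/r_j$ belong to $\EE(\delta_j,\mu_j)$. They have the form
$$
\tilde u_j=\tilde\varphi_j(x_n+\eps_j\tilde w_j),
$$
where $\tilde\varphi_j$ is a profile for the rescaled data and $\tilde\varphi_j(0)=0$. We may assume that $\eps_j\to\eps_\infty\in[0,\infty]$.

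If $\eps_\infty=0$, Lemma~\ref{lem:layered} gives $\tilde w\in S$. If $\eps_\infty>0$, then by \eqref{eq:profile} we may assume that $\tilde\varphi_j'$ converges uniformly to a constant $a>0$. Then $\tilde u_j/\eps_j\to a(\tilde w+x_n/\eps_\infty)$. Lemma~\ref{lem:vanishing} applies to $\tilde u_j/\eps_j$, by \eqref{eq:scaling}, and again $\tilde w\in S$.

In both cases (R1) gives $[\tilde w]_{\alpha_0;Q_R}\le CR^{\alpha_1-\alpha_0}\to0$ as $R\to\infty$. So $\tilde w$ is constant, a contradiction.
\end{proof}

\begin{corollary}[Linear approximation]\label{cor:approx}
For each $\eps>0$ there are $\vartheta\in(0,1/4)$ and $\eta>0$, depending only on $\eps,n,\lambda,\Lambda$, with the following property. If $u\in\EE(\eta,\eta)$ in $Q_1$, $|u|\le1$, and $u(0)=0$, then $\norm{u-p\cdot x}_{Q_\vartheta}\le\eps\vartheta$ for some $p$ with $|p|$ universally bounded.
\end{corollary}

\begin{proof}
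Lemma~\ref{lem:holder} with $\varphi=\Psi_{e_n}^{-1}$ gives $[u]_{\alpha_1;Q_{1/2}}\le C$. By Lemma~\ref{lem:vanishing}, every sequence of such functions with $\eta\to0$ has a subsequence converging uniformly in $Q_{1/2}$ to a solution of some equation $u_t=F(D^2u)$. Apply (R2) to the limit, and choose $\vartheta$ with $C\vartheta^{\alpha_0}\le\eps/2$.
\end{proof}

\section{Improvement of flatness and completion of the proof}\label{sec:completion}

\subsection{Improvement of flatness}

In the next statement the mass must be small, but it may be arbitrarily large compared with the flatness.

\begin{proposition}[One-step improvement]\label{prop:step}
There are universal $\theta,\eta_0\in(0,1/2)$ with the following property. Let $u\in\EE(\eta_0,\eta_0\eps)$ in $Q_1$, with $u(0)=0$ and $0<\eps\le\eta_0$. If $1/2\le|p|\le2$ and $\norm{\Psi_p(u)-p\cdot x}_{Q_1}\le\eps$, then there is $\tilde p$ with
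$$
|\tilde p-p|\le C\eps,\qquad\norm{\Psi_{\tilde p}(u)-\tilde p\cdot x}_{Q_\theta}\le\tfrac12\theta\eps.
$$
\end{proposition}

\begin{proof}
Fix $\theta$ so that the error in Lemma~\ref{lem:affine} at $r=\theta$ is at most $\theta/8$. The corresponding vector satisfies $|\xi|\le3/\theta$. Suppose that the conclusion, with $C=6/\theta$, fails for a sequence $u_j,p_j,\eps_j$ with $\eta_0$ replaced by $\eta_j\to0$.

After a rotation, $p_j=|p_j|e_n$. Set
$$
w_j=\frac{\Psi_{p_j}(u_j)-p_j\cdot x}{\eps_j|p_j|}.
$$
Then $|w_j|\le2$, $w_j(0)=0$, and $u_j=\varphi_j(x_n+\eps_jw_j)$ for a profile $\varphi_j$. By Lemma~\ref{lem:holder}, a subsequence converges uniformly in $Q_{1/2}$. The limit $w$ is layered by Lemma~\ref{lem:layered}. Take $\xi$ with $\norm{w-\xi\cdot x}_{Q_\theta}\le\theta/8$, and put $\tilde p_j=p_j+\eps_j|p_j|\xi$. Then
$$
\norm{\Psi_{p_j}(u_j)-\tilde p_j\cdot x}_{Q_\theta}\le\bigl(\theta/4+o(1)\bigr)\eps_j.
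$$
By \eqref{eq:Psi}, $|\Psi_{\tilde p_j}(u_j)-\Psi_{p_j}(u_j)|\le C\eta_j\eps_j$. So $\tilde p_j$ satisfies the conclusion for large $j$, a contradiction.
\end{proof}

\begin{proposition}[Slope continuation]\label{prop:flat}
There is a universal $\eta_1\in(0,1)$ with the following property. Let $0<\eps,\eta\le\eta_1$, let $u$ be $\eta$-admissible, and suppose that $\norm{u-p\cdot x}_{Q_1}\le\eps$ with $|p|=1$. Then there are vectors $p_k$ with
\begin{equation}\label{eq:flat1}
|p_k-p|\le C(\eps+\eta),\qquad\norm{u-p_k\cdot x}_{Q_{\theta^k}}\le C(2^{-k}\eps+\eta)\theta^k\qquad(k\ge0).
\end{equation}
In particular,
\begin{equation}\label{eq:flat2}
|u(X)-p\cdot x|\le C(\eps+\eta)\,d(X,0)\qquad\text{in }Q_1.
\end{equation}
\end{proposition}

\begin{proof}
Put $p_0=p$ and $\eps_0=\eps+C\eta$. By \eqref{eq:Psi}, we can choose $C$ so that $\norm{\Psi_p(u)-p\cdot x}_{Q_1}\le\eps_0$ and $\mu(1)\le\eta_0\eps_0$. Define
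$$
\eps_{k+1}=\tfrac12\eps_k+\mu(\theta^{k+1})/\eta_0.
$$
Since $\sum_k\mu(\theta^k)\le C\eta$, we have $\eps_k\le2^{-k}\eps+C\eta$ and $\sum_k\eps_k\le C(\eps+\eta)$.

Apply Proposition~\ref{prop:step} successively to $\theta^{-k}u(\theta^kX)\in\EE(\eta,\mu(\theta^k))$. This produces vectors $p_k$ with
$$
\norm{\Psi_{p_k}(u)-p_k\cdot x}_{Q_{\theta^k}}\le\eps_k\theta^k,\qquad|p_{k+1}-p_k|\le C\eps_k.
$$
For small $\eta_1$, the bound on $\sum\eps_k$ keeps $\eps_k\le\eta_0$ and $1/2\le|p_k|\le2$, so the induction continues for all $k$. The first inequality in \eqref{eq:Psi} now gives \eqref{eq:flat1}. For \eqref{eq:flat2}, choose $k$ with $\theta^{k+1}\le d(X,0)<\theta^k$.
\end{proof}

\subsection{The Lipschitz estimate}

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
Take $\vartheta$ and $\eta$ from Corollary~\ref{cor:approx} with $\eps=\eta_1/2$, and put $\eta_*=\min\{\eta,\eta_1/4\}$. Each function $u_k(X)=\vartheta^{-k}u(\vartheta^kX)$ is $\eta_*$-admissible.

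Suppose that $|u_k|\le1$ in $Q_1$, as is the case for $k=0$. The corollary gives $p$ with $|p|\le C$ and $\norm{u_{k+1}-p\cdot x}_{Q_1}\le\eta_1/2$. If $|p|\le1/2$, then $|u_{k+1}|\le1$ and we repeat the step. If $|p|>1/2$, Proposition~\ref{prop:flat} applies to $u_{k+1}/|p|$ and gives $|u_{k+1}(X)|\le Cd(X,0)$ in $Q_1$.

Whether or not the second case ever occurs, $\norm u_{Q_{\vartheta^k}}\le C\vartheta^k$ for all $k$.
\end{proof}

By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:dini} and \eqref{eq:lip} are now proved.

\subsection{Oscillation of the gradient}

\begin{proof}[Proof of \eqref{eq:gradosc}]
By the cutoff argument of Proposition~\ref{prop:reduction}, we may assume $f\in C_c(\R)$ and replace $\sqrt\mm$ by any number $m>\norm f_{L^1}^{1/2}$. Translate the later of the two points to the origin, and subtract a constant so that $u(0)=0$. For $r\le1/2$ put
$$
E(r):=\min_p\frac1r\norm{u-p\cdot x}_{Q_r}.
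$$
Fix $r$, let $p$ be a minimizer, and put $e=E(r)+m$. Let $K=4/\eta_1$.

Suppose first that $|p|\ge Ke$. For $X_0\in Q_{r/2}$, apply \eqref{eq:scaling} with $\rho=r/2$, $L=|p|$, and $c=u(X_0)$. The resulting function satisfies the hypotheses of Proposition~\ref{prop:flat} with $\eps=4e/|p|$ and $\eta=m^2/|p|^2$. So \eqref{eq:flat2} gives $|\nabla u(X_0)-p|\le Ce$. Moreover, \eqref{eq:flat1} with $X_0=0$ gives, for a universal $\alpha_2>0$,
\begin{equation}\label{eq:decay1}
E(sr)\le C\bigl(s^{\alpha_2}E(r)+m\bigr)\qquad\text{for all }0<s\le1.
\end{equation}

Suppose instead that $|p|<Ke$. Then $\norm u_{Q_r}\le(K+1)er$, and \eqref{eq:lip} gives $|\nabla u|\le Ce$ in $Q_{r/2}$. Take $\vartheta$ and $\eta$ from Corollary~\ref{cor:approx} with $\eps=1/(2K+2)$. Applying it to $u(rX)/(Lr)$ with $L=(K+1)e+m/\sqrt\eta$, we get
\begin{equation}\label{eq:decay2}
E(\vartheta r)\le\tfrac12E(r)+Cm.
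\end{equation}

Starting from $r=1/2$, iterate \eqref{eq:decay2} until the first case occurs, if it does, and then use \eqref{eq:decay1}. This yields $E(r)\le C(r^{\bar\alpha}\osc u+m)$ for all $r\le1/2$. In both cases $\osc_{Q_{r/2}}\nabla u\le C(E(r)+m)$. This proves \eqref{eq:gradosc} when $d(X,Y)<1/4$, and \eqref{eq:lip} covers the other pairs.
\end{proof}

\section{Failure of the estimate for rough reaction coefficients}\label{sec:counter}

We construct two complementary cones, almost half-spaces, in each of which the homogeneous solution has degree less than one. Sublinear pairs of this kind are known for two different linear operators \cite{ST,FR}. Here we need a single operator, and the two slopes must nearly agree on the interface.

It suffices to work in $\R^3$: for $n>3$, add the remaining second derivatives to the operator and let all functions be independent of the extra variables. In this section, constants may depend on $\beta$ and on the operator constructed below.

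Besides comparison, Hopf's lemma, solvability of the Dirichlet problem in balls, and H\"older estimates up to a Lipschitz boundary, we use two results.
\begin{enumerate}
\item[(R4)] \cite[Theorem~1]{ASS} Let $F$ be uniformly elliptic and positively $1$-homogeneous, and let $\CC$ be the cone over a proper $C^2$ subdomain of the sphere. Then $F(D^2U)=0$ has a positive solution in $\CC$ that is continuous on $\overline\CC$, vanishes on $\partial\CC$, and is homogeneous of positive degree.
\item[(R5)] \cite{SS} Solutions of $F(D^2z)=0$ are $C^{1,\gamma}$, for some $\gamma>0$, up to a $C^2$ portion of the boundary carrying $C^2$ data. The local $C^{1,\gamma}$ norm is bounded by a constant times the sum of $\norm z_{L^\infty}$ and the $C^2$ norm of the data.
\end{enumerate}

\subsection{The operator}

Let $\psi(x)=3\operatorname{Re}(x_1+ix_2)^3/|x|^2$. This function is odd and $1$-homogeneous. Let $H$ be the closed upper unit hemisphere.

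\begin{lemma}[A strict subsolution with odd trace]\label{lem:operator}
There are an odd, positively $1$-homogeneous, $(\lambda,\Lambda)$-elliptic $F$ and a $1$-homogeneous function $v$, smooth in $\{x_3>-|x|\}$, such that $v=\psi$ on $\{x_3=0\}$ and $F(D^2v)>0$ on $H$.
\end{lemma}

\begin{proof}
Let $\zeta=(x_1+ix_2)/(|x|+x_3)$ be the stereographic coordinate, and put $Y=\operatorname{Re}\zeta^3$. Then $Y$ is $0$-homogeneous and harmonic, and $\partial_3Y=-3Y/|x|$. Hence $v_0=(x_3+3|x|)Y$ satisfies
$$
\Delta v_0=0,\qquad\partial_3v_0=-8Y,\qquad v_0=\psi\ \text{ on }\{x_3=0\}.
$$
Off the $x_3$-axis we have $\nabla Y\ne0$, and so $D^2v_0(x)\ne0$. This matrix is traceless and annihilates $x$. Its kernel is therefore exactly $\R x$.

Let $\Sigma$ be the closure of $\{tD^2v_0(y):t\ge0,\ y\in H\}$, and set
$$
G(M)=\dist(M,-\Sigma)-\dist(M,\Sigma),\qquad F(M)=\frac{\lambda+\Lambda}2\bigl(\tr M+\tau G(M)\bigr).
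$$
The function $G$ is odd, positively $1$-homogeneous, and $2$-Lipschitz. So $F$ is $(\lambda,\Lambda)$-elliptic for small $\tau>0$.

Clearly $G(D^2v_0)\ge0$ on $H$. The inequality is strict at any $x\in H$ off the equator and the pole. Indeed, otherwise $t_kD^2v_0(y_k)\to-D^2v_0(x)$ with $t_k\ge0$ and $y_k\to y\in H$. Then $y$ lies in the kernel of $D^2v_0(x)$, so $y=x$. This forces $t_k\to-1$, which is absurd.

Let $v_1=x_3^2/|x|-x_3^3/|x|^2$. A direct computation gives $\Delta v_1=2$ on the equator and at the pole. Fix $\tau$ so small that $\Delta v_1>2\tau|D^2v_1|$ near these sets. For $v=v_0+sv_1$ with $s>0$,
$$
\Delta v+\tau G(D^2v)\ge\tau G(D^2v_0)+s\bigl(\Delta v_1-2\tau|D^2v_1|\bigr).
$$
By compactness, the right-hand side is positive on $H$ for small $s$.
\end{proof}

\subsection{Almost flat sublinear cones}

For small $\mu>0$, let $\CC=\{x_3+\mu\psi>0\}$ and $\Gamma=\partial\CC$. Since $\psi$ is odd, $\R^3$ is the disjoint union of $\CC$, $\Gamma$, and $-\CC$.

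\begin{lemma}[Sublinear cone solution]\label{lem:cone}
There are $\kappa\in[c\mu,C\mu]$ and an odd continuous function $U$, homogeneous of degree $1-\kappa$, such that $U>0$ in $\CC$, $U=0$ on $\Gamma$, and $F(D^2U)=0$ off $\Gamma$. It is $C^1$ up to $\Gamma\setminus\{0\}$ from each side, and
\begin{equation}\label{eq:cone}
|U-x_3|\le C\mu\ \text{ in }B_3,\qquad\bigl||x|^\kappa\nabla U-e_3\bigr|\le C\mu\ \text{ off }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Take $U$ in $\CC$ from (R4), normalized by $\sup_{\CC\cap B_1}U=1$, and call its degree $1-\kappa$. Extend $U$ as an odd function. Since $F$ is odd, the equation also holds in $-\CC$.

\emph{Step 1: the degree.} Write $v-\psi=x_3b$, where $b$ is smooth and $0$-homogeneous in $\{x_3>-|x|\}$. Set
$$
V=(x_3+\mu\psi)(1+\mu b)=x_3+\mu v+\mu^2\psi b.
$$
Then $V=0$ on $\Gamma$. By Lemma~\ref{lem:operator}, $V>0$ and $F(D^2V)\ge c\mu/|x|$ in $\CC$. Hence $|x|^{-c'\mu}V$ is a subsolution in $\CC$ for a small $c'>0$ independent of $\mu$. By Hopf's lemma, a small multiple of it lies below $U$ on $\CC\cap\partial B_1$. By comparison, the same holds in $\CC\cap B_1$. Therefore $\kappa\ge c'\mu$.

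\emph{Step 2: closeness to a linear function.} Put $E(r)=\min_a\norm{U-ax_3}_{\CC\cap B_r}$, and let $a$ be a minimizer for $r=1$. Then $|a|\le2$. By homogeneity, $E(r)\ge rE(1)$ for $r\le1$. We claim that $E(1)\le C\mu$.

If not, then $\mu/E(1)\to0$ along a sequence $\mu\to0$. The functions $z=(U-ax_3)/E(1)$ solve $F(D^2z)=0$ in $\CC\cap B_1$ and satisfy $|z|\le1$. Their boundary values $a\mu\psi/E(1)$ on $\Gamma$ tend to zero in the Lipschitz norm. By the boundary H\"older estimate, a subsequence converges to a solution in the half-ball that vanishes on the flat part. Applying (R5) to this limit gives $E(r)\le(Cr^{1+\gamma}+o(1))E(1)$. For small $r$, this contradicts $E(r)\ge rE(1)$.

The normalization of $U$ now gives $|a-1|\le C\mu$. Applying (R5) to $U-x_3$ in $\CC\cap(B_{3/4}\setminus B_{1/4})$, we get $|\nabla U-e_3|\le C\mu$ on $\overline\CC\cap\partial B_{1/2}$. Euler's identity at $e_3/2$ then gives $\kappa\le C\mu$. Homogeneity and oddness yield \eqref{eq:cone}.
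\end{proof}

\subsection{Spreading the interface into a reaction layer}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $s_0$ and $\ell>0$ so that $\tilde\beta(s):=\beta(s_0+\ell s)$ is positive on $[-3,3]$.

\emph{Step 1: barriers.} At a point of $\Gamma\setminus\{0\}$, let $a^\pm>0$ be the limits of $|\nabla U|$ from $\pm\CC$. By \eqref{eq:cone}, we can take $\eta=C\mu$ such that, at all these points,
$$
(1+\eta)a^+>(1-\eta)a^-,\qquad(1-\eta)a^+<(1+\eta)a^-.
$$
Put $\underline u=U+\eta|U|$. This function has a strictly convex corner along $\Gamma\setminus\{0\}$, and $\underline u(re_3)/r\to\infty$ as $r\downarrow0$. So no smooth function touches it from above on $\Gamma$. It follows that $F(D^2\underline u)\ge0$ in $\R^3$.

Next let $\chi(s)=|s|+\frac23\max\{1-|s|,0\}^3$, and put $W=U+\eta\chi(U)\ge\underline u$. Since $\chi'(0\pm)=\mp1$, the function $W$ has a strictly concave corner along $\Gamma\setminus\{0\}$ and admits no lower test there. For $|x|\ge1$, the homogeneity of $F$ and \eqref{eq:cone} give $F(D^2W)\le C\mu$ where $|U|<1$, and $F(D^2W)\le0$ elsewhere.

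We modify $W$ near the vertex. Choose $C_4$ with $|W-x_3|\le C_4\mu$ in $B_3$, and a cutoff $0\le\xi\in C_c^\infty(B_2)$ equal to one on $B_1$. Define
$$
\overline u=\mu+\min\{W+4C_4\mu\xi,\ x_3+2C_4\mu\}\ \text{ in }B_3,\qquad\overline u=\mu+W\ \text{ outside }B_2.
$$
The two definitions agree on $B_3\setminus B_2$, and $\overline u$ is affine near $\overline B_1$. Thus $F(D^2\overline u)\le C\mu$ on $B_2\cup\{|U|<1\}$, where $|\overline u|\le3$, and $F(D^2\overline u)\le0$ elsewhere. For some $A$ independent of $\mu$, we conclude that
$$
F(D^2\overline u)\le A\mu\tilde\beta(\overline u),\qquad\mu\le\overline u-\underline u\le C\mu\qquad\text{in }\R^3.
$$

\emph{Step 2: a solution between the barriers.} Let $\pi_x(s)$ be the projection of $s$ onto $[\underline u(x),\overline u(x)]$. For $R\ge4$, Schauder's fixed point theorem gives a solution of
$$
F(D^2u)=A\mu\,\frac{\pi_x(u)-\underline u}{\overline u-\underline u}\,\tilde\beta(\pi_x(u))\ \text{ in }B_{2R},\qquad u=\underline u\ \text{ on }\partial B_{2R},
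$$
because the right-hand side is bounded and continuous in $(x,u)$. It vanishes on $\{u<\underline u\}$ and equals $A\mu\tilde\beta(\overline u)$ on $\{u>\overline u\}$. By comparison, both sets are empty. Hence
$$
F(D^2u)=q(x)\tilde\beta(u),\qquad q:=A\mu\,\frac{u-\underline u}{\overline u-\underline u}\in[0,A\mu].
$$

By \eqref{eq:cone}, $\underline u$ and $\overline u$ have bounded $C^{1/2}$ seminorm on every ball of radius two. The interior gradient estimate then gives $|\nabla u|\le C$ in $B_R$. Since $\overline u-\underline u\ge\mu$,
\begin{equation}\label{eq:qmod}
|q(x)-q(y)|\le C\min\{\mu,|x-y|^{1/2}\}\qquad\text{in }B_R.
\end{equation}
The barriers also give $|u|\le CR^{1-\kappa}$ in $B_R$ and $u(e_3)-u(-e_3)\ge1$.

\emph{Step 3: rescaling.} Fix $K\ge4$, and put $R=K^{1/\kappa}$ and $\eps=R^{\kappa-1}=K/R$. Then $R\to\infty$ and $\eps\to0$ as $\mu\to0$. The function $\hat u(x)=\eps(s_0+\ell u(Rx))$ solves
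$$
F(D^2\hat u)=\hat q(x)\beta_\eps(\hat u)\ \text{ in }B_1,\qquad\hat q(x)=\ell K^2q(Rx).
$$
It satisfies $\norm{\hat u}_{B_1}\le C$, with $C$ independent of $K$ and $\mu$, and $\norm{\nabla\hat u}_{B_{1/2}}\ge\ell K/2$.

It remains to check the conditions on $\hat q$ when $\mu$ is small in terms of $K$. First, $0\le\hat q\le CK^2\mu\le1$. Next let $r=|x-y|$, and recall that $\mu\le C\kappa=C\log K/\log R$. If $r\ge R^{-2}$, then \eqref{eq:qmod} and the hypothesis on $\omega$ give
$$
|\hat q(x)-\hat q(y)|\le\frac{CK^2\log K}{\log R}\le\omega(R^{-2})\le\omega(r).
$$
If $r<R^{-2}$, they give
$$
|\hat q(x)-\hat q(y)|\le CK^2(Rr)^{1/2}\le CK^2r^{1/4}\le\frac1{\log(1/r)}\le\omega(r).
$$
Taking $K=j\to\infty$, with $\mu=\mu_j$ sufficiently small, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984).

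\bibitem{ASS} S. N. Armstrong, B. Sirakov, and C. K. Smart, \emph{Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. \textbf{205} (2012); arXiv:1104.5338.

\bibitem{BG} G. Barles and C. Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. \textbf{32} (1995).

\bibitem{BCN} H. Berestycki, L. A. Caffarelli, and L. Nirenberg, \emph{Uniform estimates for regularization of free boundary problems}, in Analysis and Partial Differential Equations, Dekker, 1990.

\bibitem{C95} L. A. Caffarelli, \emph{Uniform Lipschitz regularity of a singular perturbation problem}, Differential Integral Equations \textbf{8} (1995).

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, and C. E. Kenig, \emph{Some new monotonicity theorems with applications to free boundary problems}, Ann. of Math. \textbf{155} (2002).

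\bibitem{CK} L. A. Caffarelli and C. E. Kenig, \emph{Gradient estimates for variable coefficient parabolic equations and singular perturbation problems}, Amer. J. Math. \textbf{120} (1998).

\bibitem{CLW} L. A. Caffarelli, C. Lederman, and N. Wolanski, \emph{Uniform estimates and limits for a two phase parabolic singular perturbation problem}, Indiana Univ. Math. J. \textbf{46} (1997).

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem{DeSilva} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011).

\bibitem{DSS} D. De Silva and O. Savin, \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, Int. Math. Res. Not. (2019); arXiv:1702.02958.

\bibitem{Dong} H. Dong, \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal. \textbf{205} (2012); arXiv:1201.5146.

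\bibitem{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990).

\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem{NST} T. M. Nascimento, A. Sobral, and E. V. Teixeira, \emph{Uniform Lipschitz regularity for two-phase singularly perturbed fully nonlinear elliptic equations}, arXiv:2608.16653.

\bibitem{PT} D. M. Pellegrino and E. V. Teixeira, \emph{Two-phase Bernoulli free boundary problems in Hilbert space}, arXiv:2612.44927.

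\bibitem{RT} G. C. Ricarte and E. V. Teixeira, \emph{Fully nonlinear singularly perturbed equations and asymptotic free boundaries}, J. Funct. Anal. \textbf{261} (2011).

\bibitem{RTU} G. C. Ricarte, R. Teymurazyan, and J. M. Urbano, \emph{Singularly perturbed fully nonlinear parabolic problems and their asymptotic free boundaries}, Rev. Mat. Iberoam. \textbf{35} (2019).

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{SS} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014).

\bibitem{ST} N. Soave and S. Terracini, \emph{An anisotropic monotonicity formula, with applications to some segregation problems}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{Wang} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations, I and II}, Comm. Pure Appl. Math. \textbf{45} (1992).

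\end{thebibliography}

\end{document}
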